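# Sharp dimension-free stability of the Gaussian Faber–Krahn inequality with Robin and Dirichlet boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the relative deficit in the Gaussian Faber–Krahn inequality controls the square of the asymmetry from half-spaces. The result holds for arbitrary open sets, every $p>1$ and every Robin parameter $\beta\in(0,\infty]$, and it also covers torsional rigidity. The exponent 2 is optimal, the constant is independent of the dimension and of $\beta$, and its dependence on the measure is optimal up to logarithmic factors. The case $p=2$, $\beta=\infty$ proves a conjecture of Carbotti, Cito, La Manna and Pallara.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, with density $\phi_n$. Write $\phi=\phi_1$ and $\Phi(r)=\int_{-\infty}^r\phi$. For a unit vector $e$ put $H_{e,r}=\{x\cdot e<r\}$.

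Let $1<p<\infty$, $1\le q\le p$ and $0<\beta<\infty$. For a nonempty open set $\Omega\subset\mathbb R^n$ define

$$
\lambda_\beta(\Omega)=\inf_{0\ne u\in W^{1,p}(\Omega)\cap C_c(\overline\Omega)}
\frac{\int_\Omega|\nabla u|^p\,d\gamma+\beta\int_{\partial\Omega}|u|^p\phi_n\,d\mathcal H^{n-1}}{\left(\int_\Omega|u|^q\,d\gamma\right)^{p/q}} .
$$

If $\Omega$ is locally Lipschitz, cutoff and density show that this is the usual infimum over $W^{1,p}(\Omega,\gamma)$. The Dirichlet value $\lambda_\infty(\Omega)$ is the infimum over $C_c^\infty(\Omega)$, with no boundary term.

For $p=q=2$, $\lambda_\beta$ is the first eigenvalue of the Hermite operator $-\Delta+x\cdot\nabla$. For $p=2$, $q=1$, it is the reciprocal of the Gaussian torsional rigidity.

If $\gamma(\Omega)=m=\Phi(\sigma)\in(0,1)$, let $H$ be any half-space of measure $m$, and set

$$
\mathcal A(\Omega)=\min_{|e|=1}\frac{\gamma(\Omega\triangle H_{e,\sigma})}{\min\{m,1-m\}}\in[0,2].
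$$

### Previous results

- Chiacchio and Gavitone [CG] proved $\lambda_\beta(\Omega)\ge\lambda_\beta(H)$, with equality only for half-spaces, for $p=q=2$ and $\beta<\infty$. They assume that $\Omega$ is Lipschitz, with compact Sobolev embedding and compact trace.
- Sun, Wang and Zhu [SWZ] extended this to $p=q>1$ under the analogous assumptions. Robin torsion was treated in [CGNT].
- The Dirichlet inequality is due to Ehrhard [Eh]; see also [BCF].
- The best stability estimate we know of is due to Carbotti, Cito, La Manna and Pallara [CCLP]. For $p=q=2$ they proved $\lambda_\infty(\Omega)-\lambda_\infty(H)\ge c(m)\mathcal A(\Omega)^3$, and they conjectured that the exponent can be lowered to 2. We know of no Gaussian stability estimate for finite $\beta$.

For Lebesgue measure, quadratic stability is proved in [BDV, FZ, GMR] for Dirichlet conditions and in [BFNT] for the Robin Laplacian, with dimension-dependent constants.

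### New results

**Theorem 1.** For every $p>1$ there is a constant $C_p$ with the following property. For all $n\ge1$, $q\in[1,p]$, $\beta\in(0,\infty]$, and every open set $\Omega\subset\mathbb R^n$ with $\gamma(\Omega)=\Phi(\sigma)\in(0,1)$,

$$
\boxed{\ \lambda_\beta(\Omega)\ \ge\ \lambda_\beta(H)\left(1+\frac{\mathcal A(\Omega)^2}{(2+|\sigma|)^{C_p}}\right).\ }
$$

In particular, $\lambda_\beta(\Omega)=\lambda_\beta(H)$ forces $\Omega$ to be a half-space up to a null set. Theorem 1 removes the regularity and compactness hypotheses of [CG, SWZ], adds a sharp remainder term, and proves the conjecture of [CCLP].

The quantity $2+|\sigma|$ is comparable to $\sqrt{\log(1/\min\{m,1-m\})}$. The next result shows that the exponent 2 is optimal, and that the constant is optimal up to a power of this logarithm.

**Theorem 2.**

(a) Let $n\ge2$. For all $p,q,\beta,\sigma$ as above there are smooth domains $\Omega_\varepsilon$ of measure $\Phi(\sigma)$ with $0<\mathcal A(\Omega_\varepsilon)\to0$ and
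$$\lambda_\beta(\Omega_\varepsilon)\le\lambda_\beta(H)\big(1+C_p(2+|\sigma|)^2\mathcal A(\Omega_\varepsilon)^2\big).$$

(b) For $q=p$ and any fixed $\beta<\infty$, the factor $(2+|\sigma|)^{-C_p}$ in Theorem 1 cannot be replaced by a positive constant independent of $\sigma$.

### Method and credit

We replace the Robin energy by a convex relaxed energy and bound it below using Bossel's multiplier [Bo, Da]. Viewing the boundary term as a jump energy goes back to Bucur and Giacomini [BG].

For large $\beta$ we use a differential inequality for the asymmetry of level sets. Guerra, Machado and Ramos [GMR] used such an inequality for the Euclidean Dirichlet torsion function. Our Gaussian version has a fixed direction, is dimension-free, and needs only one-sided control of the gradient. This matters because the relaxed Robin energy grows only linearly. We obtain the one-sided control, uniformly in $\beta$, by perturbing the multiplier. No eigenfunction of $\Omega$ is needed.

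Besides standard calculus, we use three published results.

**(A)** Barchiesi, Brancolini and Julin [BBJ, Main Theorem]. Let $P(E)=\int_{\partial^*E}\phi_n\,d\mathcal H^{n-1}$ be the Gaussian perimeter. There is an absolute constant $C$ such that, whenever $E$ has finite Gaussian perimeter and $\gamma(E)=\Phi(r)$,
$$0\le\phi(r)-\Big|\int_Ex\,d\gamma\Big|\le C(1+r^2)\big(P(E)-\phi(r)\big).$$
This contains the isoperimetric inequality $P(E)\ge\phi(r)$.

**(B)** [AFP, Proposition 4.4]. If $S$ is compact and $\mathcal H^{n-1}(S)<\infty$, then a bounded, compactly supported function in $W^{1,1}(\mathbb R^n\setminus S)$ belongs to $SBV(\mathbb R^n)$. Its jump set lies in $S$ up to an $\mathcal H^{n-1}$-null set.

**(C)** [SS]. A real-analytic function takes only finitely many values at its critical points in a compact set.

## 2. Notation and the relaxed energy

In Sections 2–5, $\beta$ is finite. Put

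$$
s=2+|\sigma|,\quad m=\Phi(\sigma),\quad \phi_0=\phi(\sigma),\quad I=[\sigma-1/s,\sigma],\quad p'=\tfrac p{p-1},\quad K=\beta^{1/(p-1)} .
$$

The letter $C$ denotes positive constants depending only on $p$. **We write $A\lesssim B$ if $A\le s^CB$.** Since $s\ge2$, this notation absorbs multiplicative constants depending on $p$.

With $r_-=\max\{-r,0\}$, the standard Mills ratio bounds give

$$
\frac{\phi(r)}{\Phi(r)}\le1+r_-,\qquad
\frac{\phi(r)}{1+|r|}\le\min\{\Phi(r),1-\Phi(r)\}\le \frac{C\phi(r)}{1+|r|}.
$$

On $[\sigma-2/s,\sigma+2/s]$ we will use without comment that $\phi/\Phi\le s$, that $\phi$ is within a factor $C$ of $\phi_0$, and that $\min\{\Phi,1-\Phi\}$ is within a factor $C$ of $\phi_0/s$.

For $y,z\ge0$ and functions $v\geq0$, define

$$
F(y,z)=\max_{0\le\alpha\le\beta}\big(\alpha z-(p-1)\alpha^{p'}y\big),\qquad
\mathcal E(v)=\int_{\mathbb R^n}F(v,|\nabla v|)\,d\gamma .
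$$

The function $F$ is nonnegative, convex, 1-homogeneous and nondecreasing in $z$. It is $(p-1)\beta^{p'}$-Lipschitz in $y$. For $u,\zeta\ge0$,

$$
F(u^p,pu^{p-1}\zeta)=\max_{0\le\alpha\le\beta u^{p-1}}\big(p\alpha\zeta-(p-1)\alpha^{p'}\big)\le\zeta^p. \tag{1}
$$

In particular, the left side of (1) is nondecreasing in $u$.

## 3. The half-line

Let

$$
\ell=\ell(\sigma)=\inf\Big\{\int_{-\infty}^\sigma|f'|^p\phi+\beta\phi_0|f(\sigma)|^p:\ \int_{-\infty}^\sigma|f|^q\phi=1\Big\},
$$

where $f$ is locally absolutely continuous on $(-\infty,\sigma]$.

The function $\ell(\sigma)$ is continuous. Indeed, use the change of variables that fixes $(-\infty,\sigma-1]$ and maps $[\sigma-1,\sigma]$ affinely onto $[\sigma-1,\sigma']$. It changes every term by a factor $1+o(1)$ as $\sigma'\to\sigma$, uniformly in $f$.

Testing with multiples of $1$ and of $\min\{1,s(\sigma-r)\}$, and using $\Phi(\sigma-1/s)\ge m/3$, gives

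$$
\ell\lesssim\min\{\beta,1\}\,\phi_0\,m^{-p/q}. \tag{2}
$$

On $(-\infty,-L)$ we have $L\phi\le\phi'$. Integration by parts, first for bounded $f$, gives on this interval
$$\|f-f(-L)\|_{L^p(\phi)}\le (p/L)\|f'\|_{L^p(\phi)}.$$
Hence minimizing sequences are precompact in $L^p(\phi)$. So there is a minimizer $w\ge0$ in $W^{1,p}(\phi)$, and $\ell>0$. Its Euler–Lagrange equation is

$$
-\phi|w'|^{p-2}w'=\ell G,\qquad \beta\phi_0w(\sigma)^{p-1}=\ell G(\sigma),\qquad G(r):=\int_{-\infty}^rw^{q-1}\phi . \tag{3}
$$

For $q=1$, read $w^{q-1}=1$; in that case $w$ also minimizes under the linear constraint $\int f\phi=1$.

By (3), $w$ is nonincreasing and $w(\sigma)>0$. Hence $w$ is positive and smooth on $(-\infty,\sigma]$, with $w'<0$. Set
$$k=-w'/w,\qquad a=k^{p-1}.$$
Then $a(\sigma)=\beta$, $k(\sigma)=K$ and $a^{p'}=k^p$. From (3) and $G\ge w^{q-1}\Phi$ we get

$$
a'=ra+(p-1)a^{p'}+\ell w^{q-p},\qquad
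j:=\frac{\ell w^{q-p}}a=\frac{G'}G\le\frac\phi\Phi\le1+r_-. \tag{4}
$$

For $q=p$, the monotonicity in the next lemma appears in [CG, SWZ].

**Lemma 3.** We have $a'>0$ on $(-\infty,\sigma]$, so $0<a\le\beta$. For $0\le h\le1/s$,

$$
\frac\beta{a(\sigma-h)}\ge1+\frac h{3s},\qquad \frac1{k(\sigma-h)}\le C\Big(\frac1K+h\Big). \tag{5}
$$

*Proof.* Since $w^{q-p}$ is nondecreasing, (4) gives $a''\ge a+(r+pk)a'$. Put $Y=\phi w^pa'$ and $N=\phi w^pa=\ell wG$. Then $Y'\ge N>0$.

By (4),
$$Y=\phi\big(rw|w'|^{p-1}+(p-1)|w'|^p+\ell w^q\big),$$
so $Y/(1+|r|)$ is integrable. As $Y$ is monotone, it must tend to $0$ at $-\infty$. Thus $Y(r)\ge\int_{-\infty}^rN>0$.

On $[\sigma-2/s,\sigma]$ we have $N'/N=j-k\le s$. Therefore, for $r\in I$,
$$\frac{a'(r)}{a(r)}=\frac{Y(r)}{N(r)}\ge\int_{r-1/s}^r\frac{N(t)}{N(r)}\,dt\ge\frac1{3s}.$$
This gives the first bound. For the second, (4) gives on $I$
$$-\Big(\frac1k\Big)'=1+\frac{r+j}{(p-1)k}\le1+\frac{Cs}k .$$
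Apply Gronwall's inequality backwards from $\sigma$. ∎

Call $W$ a *profile* on $(-\infty,b]$ if it is nonnegative, nonincreasing and locally absolutely continuous, with $W,W'\in L^1(\phi)$. Put

$$
\mathcal E_b(W)=\int_{-\infty}^bF(W,|W'|)\phi+\beta\phi(b)W(b),\qquad
\mathcal N_b(W)=\Big(\int_{-\infty}^bW^{q/p}\phi\Big)^{p/q}.
$$

**Lemma 4.** Every profile on $(-\infty,\sigma]$ satisfies

$$
\mathcal E_\sigma(W)\ge\int_{-\infty}^\sigma\big(a|W'|-(p-1)a^{p'}W\big)\phi+\beta\phi_0W(\sigma)\ge\ell\,\mathcal N_\sigma(W). \tag{6}
$$

Moreover, there is $\kappa=s^{-C}$ such that, for $0\le h\le1/s$, every profile on $(-\infty,\sigma-h]$ satisfies

$$
\mathcal E_{\sigma-h}(W)\ge\ell\,(1+\kappa h)\,\mathcal N_{\sigma-h}(W). \tag{7}
$$

*Proof.* Put $b=\sigma-h$, $a_h=a(\cdot+h)$, $w_h=w(\cdot+h)$ and $\psi_h=1+h/(1+r_-)$. By (4),
$$(\phi a_h)'-(p-1)\phi a_h^{p'}=\phi\,(\ell w_h^{q-p}+ha_h)\ge\ell\,\phi\,w_h^{q-p}\psi_h .$$
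Choose $\alpha=a_h$ in the definition of $F$ and integrate by parts. The boundary term at the left endpoint is nonnegative and $a_h(b)=\beta$, so

$$
\begin{aligned}
\mathcal E_b(W)&\ge\int_{-\infty}^b\big(a_h|W'|-(p-1)a_h^{p'}W\big)\phi+\beta\phi(b)W(b)\\
&\ge\ell\int_{-\infty}^bw_h^{q-p}\psi_hW\phi\ \ge\ \ell\,\mathcal N_b(\psi_hW).
\end{aligned} \tag{8}
$$

The last step is Hölder's inequality, together with $\int_{-\infty}^bw_h^q\phi\le\int_{-\infty}^b w^q\phi\le1$. Taking $h=0$ proves (6).

Let $\hat w$ be the minimizer for $\ell(b)$. Apply (8) to $\hat w^p$, and use (1) and $(1+x)^{1/p}\ge1+x/(2p)$ on $[0,1]$. With Jensen's inequality this gives
$$\frac{\ell(b)}\ell\ge1+\frac h{2p}\int_{-\infty}^b\frac{\hat w^q\phi}{1+r_-}\ge1+\frac h{2p}\Big(1+\int_{-\infty}^br_-\hat w^q\phi\Big)^{-1}.$$
Put $t=\min\{b,0\}$. Integration by parts, the bound $\hat w(t)^q\Phi(t)\le1$ and Hölder's inequality give

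$$
\int_{-\infty}^br_-\hat w^q\phi\le\hat w(t)^q\phi(t)+q\int_{-\infty}^b\hat w^{q-1}|\hat w'|\phi
\le\frac{\phi(t)}{\Phi(t)}+q\big(\Phi(b)^{p/q-1}\ell(b)\big)^{1/p}\lesssim1,
$$

where the last step is (2) at $b$. Hence $\ell(b)\ge\ell(1+\kappa h)$. Now (7) follows from (6) with $b$ in place of $\sigma$. ∎

## 4. Propagation of asymmetry along level sets

**Lemma 5.** Let $r\in I$, and let $E$ be a smooth bounded open set with $\gamma(E)=\Phi(r)$. Put $D=P(E)/\phi(r)-1$ and $\bar D=\min\{D,1\}$.

(a) There is a unit vector $e_*$ with $\gamma(E\setminus H_{e_*,r})\lesssim\phi_0\sqrt{\bar D}$.

(b) If $\nu$ is the outer normal of $E$, then for every unit vector $e$,
$$\int_{\partial E}(1-\nu\cdot e)\phi_n\,d\mathcal H^{n-1}\le Cs\,\gamma(E\setminus H_{e,r})+s^C\phi_0D .$$

*Proof.* Put $\xi=\int_Ex\,d\gamma$ and

$$
\begin{aligned}
M(e)&=\gamma(E\setminus H_{e,r})=\gamma(H_{e,r}\setminus E)\le C\phi_0/s,\\
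S(e)&=\phi(r)+e\cdot\xi=\int_{E\triangle H_{e,r}}|x\cdot e-r|\,d\gamma .
\end{aligned}
$$

Choose $e_*$ with $\xi=-|\xi|e_*$. By (A), $S(e_*)\lesssim\phi_0D$.

For $0<t\le1/s$, splitting at $x\cdot e_*=r+t$ gives $M(e_*)\le C\phi_0t+S(e_*)/t$. If $D\le1$, take $t=\sqrt D/s$, or let $t\to0$ when $D=0$. If $D>1$, use $M(e_*)\le C\phi_0/s$. This proves (a).

Let $\vartheta\in[0,\pi]$ be the angle between $e$ and $e_*$. The derivative of the bivariate normal distribution function with respect to the correlation is its density. Integrating this identity gives

$$
\gamma(H_{e,r}\setminus H_{e_*,r})=\frac1{2\pi}\int_0^\vartheta\exp\Big(-\frac{r^2}{1+\cos t}\Big)dt\ \ge\ \frac{\phi_0\vartheta}{Cs}. \tag{9}
$$

The inequality holds because the integrand is at least $\phi_0/C$ for $t\le1/s$.

The left side of (9) is at most $M(e)+M(e_*)$. Since $|\xi|\le\phi(r)$,
$$S(e)-S(e_*)=|\xi|(1-\cos\vartheta)\le\frac{Cs^2}{\phi_0}\big(M(e)^2+M(e_*)^2\big)\le CsM(e)+s^C\phi_0D.$$
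By the divergence theorem, the integral in (b) equals $P(E)+e\cdot\xi=\phi(r)D+S(e)$. This proves (b). ∎

Call $v$ *regular* if $v=(g-\varepsilon)_+\not\equiv0$, where $\varepsilon>0$ and $g$ is real-analytic on $\mathbb R^n$ and tends to $0$ at infinity. Fix a regular $v$ with
$$\gamma(\{v>0\})=\Phi(\sigma_0),\qquad\sigma_0\le\sigma .$$

The level sets of $g$ are null, so $t\mapsto\gamma(\{v>t\})$ is continuous and strictly decreasing on $[0,\max v]$. By (C), it is smooth with negative derivative outside a finite set. For $r\le\sigma_0$ define $V(r)\ge 0$ and $E_r$ by
$$E_r=\{v>V(r)\},\qquad\gamma(E_r)=\Phi(r),$$
and put $V=0$ on $[\sigma_0,\sigma]$. Then $V$ is a bounded profile, and $\mathcal N_\sigma(V)=(\int v^{q/p}d\gamma)^{p/q}$.

Define $\rho$ on $\{0<v<\max v\}$ by $v=V(\rho)$, and let $X=|\nabla\rho|$. For all but finitely many $r<\sigma_0$, the set $\Sigma_r=\partial E_r=\{\rho=r\}$ is a compact smooth hypersurface, near which $\rho$ is smooth and $X>0$. Call these values of $r$ regular. For them put

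$$
\langle f\rangle_r=\frac1{\phi(r)}\int_{\Sigma_r}\frac fX\,\phi_n\,d\mathcal H^{n-1}.
$$

By the coarea formula, this is a probability average, and
$$\int_{\{v>0\}}f\,d\gamma=\int_{-\infty}^{\sigma_0}\langle f\rangle_r\,\phi(r)\,dr.$$
Set

$$
D(r)=\langle X\rangle_r-1=\frac{P(E_r)}{\phi(r)}-1\ge0,\qquad
\bar D=\min\{D,1\},\qquad
\eta(r)=\langle(1-X)_+\rangle_r\in[0,1].
$$

**Lemma 6.** Fix a unit vector $e$, and let $M(r)=\gamma(E_r\setminus H_{e,r})$. If $\sigma-1/s\le r_0\le r_1<\sigma_0$, then
$$M(r_1)\lesssim M(r_0)+\phi_0\int_{r_0}^{r_1}(\eta+\bar D)\,dr .$$

*Proof.* Both families of sets are nested, so $|M(r+h)-M(r)|\le\Phi(r+h)-\Phi(r)$ for $h>0$. Thus $M$ is Lipschitz and $M'\le\phi$ a.e.

Let $r\in I$ be a regular value at which $M$ is differentiable. For small $h>0$,
$$E_{r+h}\setminus H_{e,r+h}\subset\big((E_r\setminus H_{e,r})+he\big)\cup\big(E_{r+h}\setminus(E_r+he)\big).$$
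The first set on the right has measure
$$\int_{E_r\setminus H_{e,r}}\exp(-h\,x\cdot e-h^2/2)\,d\gamma\le\exp(-hr)M(r).$$

The sets $E_{r+h}$ and $E_r+he$ are obtained by moving $\Sigma_r$ along its outer normal by $h/X+O(h^2)$ and $h\,\nu\cdot e+O(h^2)$, respectively. So the second set has measure
$$h\,\phi(r)\,\langle(1-X\nu\cdot e)_+\rangle_r+o(h).$$

Since $(1-X\nu\cdot e)_+\le(1-X)_++X(1-\nu\cdot e)$, we obtain
$$M'(r)\le-rM(r)+\phi(r)\eta(r)+\int_{\Sigma_r}(1-\nu\cdot e)\phi_n\,d\mathcal H^{n-1}.$$
Use Lemma 5(b) when $D(r)\le1$, and $M'\le\phi$ otherwise. In both cases
$$M'\le CsM+s^C\phi_0(\eta+\bar D).$$
The interval has length at most $1/s$, so Gronwall's inequality gives the claim. ∎

## 5. Stability for the relaxed energy

**Proposition 7.** There is $C_0=C_0(p)$ with the following property. Let $v$ be regular, with $\gamma(\{v>0\})\le\Phi(\sigma)$ and $\int v^{q/p}d\gamma=1$. Then $\mathcal E(v)\ge\ell$. If moreover $\mathcal E(v)\le\ell(1+\delta)$ with $0<\delta\le s^{-C_0}$, then for some unit vector $e$,
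$$\gamma\big(H_{e,\sigma}\setminus\{v>0\}\big)\lesssim\phi_0\sqrt\delta .$$

*Proof.* We use the notation of Section 4.

**Step 1: the deficit on each level.** By Jensen's inequality, $\langle X\rangle_r\ge1$, and (6),

$$
\mathcal E(v)=\int_{-\infty}^{\sigma_0}\big\langle F(V,|V'|X)\big\rangle_r\,\phi\,dr\ge\mathcal E_\sigma(V)\ge\ell . \tag{10}
$$

This proves the first assertion. Assume now that $\mathcal E(v)\le\ell(1+\delta)$, and define
$$Q(r)=\big\langle F(V,|V'|X)\big\rangle_r-a|V'|+(p-1)a^{p'}V .$$
For any measurable $\theta:\Sigma_r\to[0,\beta/a(r)]$, the choice $\alpha=a\theta$ in $F$ gives

$$
Q\ge a|V'|\big(\langle\theta X\rangle_r-1\big)+(p-1)k^pV\big(1-\langle\theta^{p'}\rangle_r\big). \tag{11}
$$

Taking $\theta=1$, and using (6) for the integral, we get

$$
Q\ge a|V'|D\ge0,\qquad\int_{-\infty}^{\sigma_0}Q\phi\le\ell\delta . \tag{12}
$$

**Step 2: a lower bound for $V$.** Put $B=\ell/(\phi_0\min\{\beta,1\})$. By (2), $B\lesssim m^{-p/q}$. We claim that

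$$
V(\sigma-h)\gtrsim B\,\big(h+\min\{1,1/K\}\big)^p\qquad\text{for }2\delta/\kappa\le h\le1/s. \tag{13}
$$

Write $b=\sigma-h$ and $t=V(b)^{1/p}$. We apply (7) to two truncations of $V$.

The first is $W=(V^{1/p}-t)^p$ on $(-\infty,b]$, as in the Dirichlet argument of [CCLP]. By (10) and the monotonicity in (1), $\mathcal E_b(W)\le\ell(1+\delta)$. By Minkowski's inequality,
$$\mathcal N_b(W)\ge(1-tm^{1/q})_+^p\ge1-ptm^{1/q}.$$
Thus (7) gives $(1+\kappa h)(1-ptm^{1/q})\le1+\kappa h/2$, so $ptm^{1/q}\ge\kappa h/4$. Hence $t^p\gtrsim Bh^p$.

The second is the restriction of $V$ to $(-\infty,b]$. Taking $\alpha=\beta$ and integrating by parts,

$$
\begin{aligned}
\int_b^\sigma F(V,|V'|)\phi&\ge\beta\phi(b)t^p+\int_b^\sigma\big(\beta\phi'-(p-1)\beta^{p'}\phi\big)V\\
&\ge\beta\phi(b)t^p-Cs(\beta+\beta^{p'})\phi_0ht^p .
\end{aligned}
$$

Therefore
$$\mathcal E_b(V)\le\ell(1+\delta)+Cs(\beta+\beta^{p'})\phi_0ht^p .$$
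Also $\mathcal N_b(V)\ge1-C\phi_0ht^q$. Inserting these bounds in (7) and dividing by $\ell h$ gives
$$\frac\kappa2\le C\phi_0t^q+Cs(\beta+\beta^{p'})\frac{\phi_0t^p}\ell .$$
One of the two terms on the right is at least $\kappa/4$. So
$$t^p\gtrsim\phi_0^{-p/q}\gtrsim m^{-p/q}\gtrsim B
\qquad\text{or}\qquad
t^p\gtrsim\frac{\ell}{\phi_0(\beta+\beta^{p'})}\ge\frac B2\min\{1,K^{-p}\}.$$
Together with $t^p\gtrsim Bh^p$, this proves (13).

**Step 3: reduction to one level near $\sigma$.** Put
$$\tau=\frac{3s}\kappa\sqrt\delta ,$$
and choose $C_0$ so large that $\tau\le1/(2s)$. Then $\sqrt\delta\le1/2$ and $\tau\ge2\delta/\kappa$. By (13), $V(\sigma-\tau)>0$, so $\sigma-\tau<\sigma_0$.

It suffices to find $r\in[\sigma-\tau,\sigma_0)$ and a unit vector $e$ with

$$
\gamma(E_r\setminus H_{e,r})\lesssim\phi_0\sqrt\delta . \tag{14}
$$

Indeed, $E_r\subset\{v>0\}$, so (14) implies
$$\gamma(H_{e,\sigma}\setminus\{v>0\})\le\Phi(\sigma)-\Phi(r)+\gamma(H_{e,r}\setminus E_r)\lesssim\phi_0\sqrt\delta .$$

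**Step 4: the case $\beta\le1$.** Here $K\le1$, so (5) gives $a\ge\beta/C$ on $I$. By (12) and (13),
$$\int_{\sigma-\tau}^{\sigma_0}|V'|D\le CB\delta,\qquad\int_{\sigma-\tau}^{\sigma_0}|V'|=V(\sigma-\tau)\gtrsim B .$$
Hence some regular $r\in[\sigma-\tau,\sigma_0)$ has $D(r)\lesssim\delta$. Lemma 5(a) gives (14).

**Step 5: the case $\beta>1$.** Let $J=[\sigma-1/s,\sigma-\tau]$. By (5) and (13), on $J$ we have
$$k^pV\gtrsim B=\ell/\phi_0,\qquad\beta/a\ge1+\sqrt\delta .$$
Put $\omega=Q/((p-1)k^pV)\ge0$. By (12), $\int_J\omega\lesssim\delta$. By (11), for regular $r\in J$,

$$
\omega(r)\ge1-\langle\theta^{p'}\rangle_r\quad\text{whenever }0\le\theta\le1+\sqrt\delta\text{ and }\langle\theta X\rangle_r\ge1. \tag{15}
$$

First take $\theta=1/(1+D)$. This gives $\omega\ge D/(1+D)\ge\bar D/2$.

Next put $t=\sqrt\delta$ and $\chi=\mathbf 1_{\{X<1\}}$, and take
$$\theta=\frac{1+t(\langle\chi\rangle_r-\chi)}{1+t\eta}.$$
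Then $0\le\theta\le1+t$. Since $\langle X\rangle_r\ge1$,
$$(1+t\eta)\langle\theta X\rangle_r=(1+t\langle\chi\rangle_r)\langle X\rangle_r-t\langle\chi X\rangle_r\ge1+t\langle\chi(1-X)\rangle_r=1+t\eta .$$
So $\theta$ is allowed in (15).

The function $\langle\chi\rangle_r-\chi$ has mean zero and modulus at most 1, and $t\le1/2$. Taylor's formula therefore gives $\langle\theta^{p'}\rangle_r\le(1+Ct^2)/(1+t\eta)$. Hence (15) yields $t\eta\le Ct^2+2\omega$.

Integrating the two estimates over $J$,
$$\int_J\bar D\lesssim\delta,\qquad\int_J\eta\lesssim\sqrt\delta .$$
Since $|J|\ge1/(2s)$, some regular $r_0\in J$ has $\bar D(r_0)\lesssim\delta$. Lemma 5(a) provides $e$ with $\gamma(E_{r_0}\setminus H_{e,r_0})\lesssim\phi_0\sqrt\delta$. Lemma 6 then gives (14) at $r=\sigma-\tau$. ∎

## 6. Proof of Theorem 1

**Approximation.** Let $\beta<\infty$. Let $u\ge0$ be a test function for $\lambda_\beta(\Omega)$, with $\int_\Omega u^qd\gamma=1$ and finite quotient $\Lambda$. We construct regular functions $v_i$ such that

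$$
\int v_i^{q/p}d\gamma=1,\qquad\limsup_i\mathcal E(v_i)\le\Lambda,\qquad\gamma(\{v_i>0\}\setminus\Omega)\to0 . \tag{16}
$$

Fix $\varepsilon>0$. Put $f=(u^p-\varepsilon)_+$ in $\Omega$ and $f=0$ elsewhere. The set $S=\partial\Omega\cap\{u^p\ge\varepsilon\}$ is compact, and $\mathcal H^{n-1}(S)<\infty$ because $\Lambda<\infty$. Moreover, $f$ vanishes near each point of $\partial\Omega\setminus S$. By (B), $f\in SBV(\mathbb R^n)$.

At a jump point $x\in S$, both one-sided limits of $f$ lie in $[0,u(x)^p]$. Hence the singular part $\mu$ of the total variation measure of $f$ satisfies
$$\mu\le u^p\,\mathcal H^{n-1}|_{\partial\Omega}.$$
With $L=(p-1)\beta^{p'}$, (1) also gives $F(f,|\nabla f|)\le|\nabla u|^p\mathbf 1_\Omega+L\varepsilon$ a.e.

Let $\Gamma_t$ be the Euclidean heat kernel. The function $g_t=\Gamma_t*f$ is real-analytic and tends to $0$ at infinity. It satisfies $|\nabla g_t|\le\Gamma_t*|\nabla f|+\Gamma_t*\mu$. From the definition of $F$ as a maximum,
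$$F(g_t,|\nabla g_t|)\le\Gamma_t*F(f,|\nabla f|)+\beta\,\Gamma_t*\mu .$$
Since $\Gamma_t*\phi_n\to\phi_n$ uniformly, it follows that
$$\limsup_{t\to0}\mathcal E\big((g_t-\varepsilon)_+\big)\le\Lambda+2L\varepsilon .$$
Also
$$\gamma(\{g_t>\varepsilon\}\setminus\Omega)\le\varepsilon^{-1}\|g_t-f\|_{L^1(\gamma)}\to0 .$$

Let $t\to0$ and then $\varepsilon\to0$. A diagonal sequence of the functions $(g_t-\varepsilon)_+$ converges to $u^p\mathbf 1_\Omega$ in $L^1(\gamma)$. After normalization it satisfies (16).

**Finite $\beta$.** By (16) there are $\sigma_i\ge\sigma$ with $\sigma_i\to\sigma$ and $\gamma(\{v_i>0\})\le\Phi(\sigma_i)$. Proposition 7 at $\sigma_i$ and the continuity of $\ell$ give $\Lambda\ge\ell$.

Let $\delta>\Lambda/\ell-1$. If $\delta<s^{-C_0}$, Proposition 7 provides, for large $i$, unit vectors $e_i$ with
$$\gamma(H_{e_i,\sigma}\setminus\Omega)\le\gamma(H_{e_i,\sigma_i}\setminus\{v_i>0\})+\gamma(\{v_i>0\}\setminus\Omega)\le s^C\phi_0\sqrt\delta+o(1).$$
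Since $\gamma(\Omega\triangle H_{e_i,\sigma})=2\gamma(H_{e_i,\sigma}\setminus\Omega)$ and $\phi_0\lesssim\min\{m,1-m\}$, we get $\mathcal A(\Omega)^2\lesssim\delta$. If $\delta\ge s^{-C_0}$, the same bound follows from $\mathcal A\le2$.

Taking the infimum over $\delta$ and $u$,
$$\lambda_\beta(\Omega)\ge\ell\,\big(1+s^{-C}\mathcal A(\Omega)^2\big).$$
Testing with cutoffs of $w(x\cdot e)$ gives $\lambda_\beta(H)\le\ell$. Hence $\lambda_\beta(H)=\ell$, and the theorem holds for finite $\beta$.

**The Dirichlet case.** We have $\lambda_\infty(\Omega)\ge\lambda_\beta(\Omega)$, and the constant above does not depend on $\beta$. So it suffices to show that $\lambda_\beta(H)\to\lambda_\infty(H)$ as $\beta\to\infty$.

Let $w_\beta$ be the half-line minimizer. Since $\beta\phi_0w_\beta(\sigma)^p\le\lambda_\beta(H)\le\lambda_\infty(H)$, we have $w_\beta(\sigma)\to0$. The function $w_\beta(x\cdot e)-w_\beta(\sigma)$ is a $W^{1,p}(H,\gamma)$-limit of functions in $C_c^\infty(H)$. Thus, for large $\beta$,
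$$\lambda_\infty(H)\,(1-w_\beta(\sigma))^p\le\lambda_\beta(H)\le\lambda_\infty(H).$$
This completes the proof. ∎

## 7. Proof of Theorem 2

**(a)** Put $\varrho=(x_1^2+x_2^2)^{1/2}$ and $f(\varrho)=\frac12\log(1+\varrho^2)$. Let $\Psi_\varepsilon$ rotate $(x_1,x_2)$ through the angle $\varepsilon f(\varrho)$ and fix the other coordinates. This smooth diffeomorphism preserves $|x|$ and Lebesgue measure, hence also $\gamma$. With $H=H_{e_1,\sigma}$, set
$$\Omega_\varepsilon=\Psi_\varepsilon(H)=\{x_1\cos(\varepsilon f)+x_2\sin(\varepsilon f)<\sigma\}.$$

*The eigenvalue.* In polar frames, the differential of $\Psi_\varepsilon$ is an orthogonal matrix times $\mathrm{Id}+\varepsilon T$. Here $T$ is independent of $\varepsilon$, $T^2=0$, and $\|T\|=\varrho f'(\varrho)\le1$.

Transport a test function $u$ from $H$ to $\Omega_\varepsilon$. The denominator of the quotient is unchanged. The gradient term becomes $\int_H|(\mathrm{Id}-\varepsilon T^{\mathsf T})\nabla u|^pd\gamma$, and the boundary integrand is multiplied by $|(\mathrm{Id}-\varepsilon T^{\mathsf T})e_1|$.

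For a unit vector $z$, $|\varepsilon|\le1/2$ and $c\in\{1,p\}$, Taylor's formula gives
$$\tfrac12\big(|z-\varepsilon T^{\mathsf T}z|^c+|z+\varepsilon T^{\mathsf T}z|^c\big)\le1+C\varepsilon^2 .$$
The domains $\Omega_\varepsilon$ and $\Omega_{-\varepsilon}$ are mirror images under $x_2\mapsto-x_2$. Averaging the two quotients therefore gives

$$
\lambda_\beta(\Omega_\varepsilon)\le(1+C\varepsilon^2)\lambda_\beta(H). \tag{17}
$$

*The asymmetry.* Let $\varepsilon\downarrow0$. Since $\Omega_\varepsilon\triangle H\subset\{|x_1-\sigma|\le\varepsilon\varrho^2\}$, we have $\gamma(\Omega_\varepsilon\triangle H)=O(\varepsilon)$. In particular, $\mathcal A(\Omega_\varepsilon)\to0$.

Let $e_\varepsilon$ attain the minimum in $\mathcal A(\Omega_\varepsilon)$. By (9), $|e_\varepsilon-e_1|=O(\varepsilon)$. So every sequence $\varepsilon\downarrow0$ has a subsequence along which $(e_\varepsilon-e_1)/\varepsilon\to(0,\xi)$ for some $\xi\in\mathbb R^{n-1}$.

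Write $x=(x_1,x')$ and $f_0(y)=\frac12\log(1+\sigma^2+y^2)$. On compact sets, the boundaries of $\Omega_\varepsilon$ and $H_{e_\varepsilon,\sigma}$ are the graphs
$$x_1=\sigma-\varepsilon x_2f_0(x_2)+o(\varepsilon),\qquad x_1=\sigma-\varepsilon\,\xi\cdot x'+o(\varepsilon).$$
By Fatou's lemma, and Jensen's inequality in $x_3,\dots,x_n$,
$$\liminf\frac{\gamma(\Omega_\varepsilon\triangle H_{e_\varepsilon,\sigma})}\varepsilon\ge\phi_0\inf_{c\in\mathbb R}\int_{\mathbb R}|y|\,|f_0(y)-c|\,\phi(y)\,dy\ge\frac{\phi_0}{Cs^2}.$$
The last step holds because the values of $f_0$ on $[3,4]$ exceed those on $[1,2]$ by at least $1/(Cs^2)$.

Thus $\mathcal A(\Omega_\varepsilon)\ge\varepsilon/(Cs)$ for small $\varepsilon$. Together with (17), this proves (a).

**(b)** Let $\sigma<0$, define $\sigma'$ by $\Phi(\sigma')=\Phi(\sigma)/2$, and take $\Omega=\{|x_1|>|\sigma'|\}$. Since $\Omega=-\Omega$ and $H_{e,\sigma}$ is disjoint from $-H_{e,\sigma}$, we have $\gamma(\Omega\cap H_{e,\sigma})\le m/2$ for every $e$. Hence $\mathcal A(\Omega)\ge1$.

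Cutoffs of the constant function give
$$\lambda_\beta(\Omega)\le\beta\,\phi(\sigma')/\Phi(\sigma')\le\beta(1+|\sigma'|).$$
For $q=p$, (4) and $a'(\sigma)>0$ give
$$\lambda_\beta(H)\ge\beta|\sigma|-(p-1)\beta^{p'}.$$
As $\sigma\to-\infty$ we have $\sigma'/\sigma\to1$. So $\lambda_\beta(\Omega)/\lambda_\beta(H)\to1$ while $\mathcal A(\Omega)\ge1$. ∎
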